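\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\DD}{\mathbb D}
\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}\newcommand{\ph}{\varphi}\newcommand{\back}{\backslash}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
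\numberwithin{equation}{section}

\title{Special cycles on Hermitian modular fourfolds\\ and the Saito--Kurokawa lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $E=\Q(\sqrt{-D})$ be the imaginary quadratic field of discriminant $-D$, and
let $W$ be the split Hermitian space of signature $(2,2)$ over $E$. The group
$G=\SU(W)$ is also the spin group of a rational quadratic space $V$ of signature
$(4,2)$. For a congruence subgroup $\Gamma\subset G(\Q)$, the fourfold
$X_\Gamma=\Gamma\back\DD$ is therefore a Shimura variety of both unitary and
orthogonal type, and it contains two families of special surfaces. A vector
$w\in W$ gives a Picard modular surface $Y(w)$, and a pair $x\in V^2$ gives a
Shimura surface $Z(x)$ for $\SO(2,2)$. By Kudla and Millson \cite{KM}, the
generating series
\begin{equation}
\Phi_1(\ph')=\sum_{m\ge0}Y(m,\ph')\,q^m,\qquad
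\Phi_2(\ph)=\sum_{T\ge0}Z(T,\ph)\,q^T,
\end{equation}
with coefficients in $H^4(X_\Gamma,\C)$, are an elliptic modular form of weight
$4$ and a Siegel modular form of genus $2$ and weight $3$. Here $\ph'$ and $\ph$
are weight functions, such as characteristic functions of cosets of a lattice.
The series $\Phi_2$ is even modular with coefficients in the Chow group
\cite{Zh}, \cite{BR}.

The weights $4$ and $3$ correspond under the Saito--Kurokawa lift. Greer and
Tayou \cite[Conjecture 6.1]{GT} have conjectured that, with coefficients in
$\mathrm{CH}^2(X_\Gamma)$, \emph{the series $\Phi_2$ is the Saito--Kurokawa lift
of $\Phi_1$}. We know of no earlier result on this in either direction. Their
statement does not fix a normalization of the lift, and it suppresses the level.
But any version of the lift is a linear operator on modular forms which leaves
the coefficient group alone. So in every version the conjecture implies that
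\begin{equation}\label{weak}
\text{each class $Z(T,\ph)$ is a linear combination of classes $Y(m,\ph')$.}
\end{equation}

In this paper we show that \eqref{weak} is false, already in cohomology. We also
show that the Maass relations do hold for the intersection numbers between the
two families.

Let $\cP$ be the tautological bundle of rank $2$ on $X_\Gamma$ and put
$\lambda=c_1(\cP)$. Let
\[
\cU_\Gamma\subset H^4(X_\Gamma,\C)
\]
be spanned by $\lambda^2$, by $c_2(\cP)$, and by the classes $Y(w)$ for all
$w\in W$ of positive \emph{or negative} length. This space contains the
coefficients of every $\Phi_1(\ph')$. The space $V$ contains the even lattice
\begin{equation}\label{lattice}
L=(\Z e+\Z f)\oplus(\Z e'+\Z f')\oplus O_E,
\end{equation}
the sum of two hyperbolic planes and the norm form. Let $L^\sharp$ be its dual,
and let $\Gamma(N)\subset G(\Q)$ consist of the elements which preserve $L$ and
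act trivially on $L^\sharp/NL$. Then $\Gamma(1)$ is the Hermitian modular group
$\SU(2,2;O_E)$, see \cite{KRW}. Throughout, $\ell$ is the least prime inert in
$E$.

\begin{mainthm}\label{I}
Let $\Gamma=\Gamma(N)$, and suppose that one of the following holds:
\[
\text{\rm(i)}\ \ D\equiv3\ (\mathrm{mod}\ 8)\text{ and }D\ge19;\qquad
\text{\rm(ii)}\ \ D\ge32\ell+6;\qquad
\text{\rm(iii)}\ \ N\ge2\ell+2.
\]
Then $Z(T,\ph)\notin\cU_\Gamma$ for some positive definite $T$ and some coset
$\ph$ in $(L^\sharp/NL)^2$. In particular, the conjecture of Greer and Tayou is
false for all but finitely many pairs $(E,N)$.
\end{mainthm}

For example, take $D=19$ and $N=1$. The vector $\mu=1/\sqrt{-19}\in L^\sharp$
has $Q(\mu)=\frac1{19}$, and $x=5\mu+e-f$ has $Q(x)=\frac6{19}$. Every
$y\in\mu+L$ satisfies $|(x,y)|\ge\frac9{19}$. Since $9^2>4\cdot6$, the special
divisor of $x$ misses the special divisor $\Delta$ of length $\frac1{19}$ in the
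coset $\mu+L$. Together with the fact that $6$ is not a norm from $E$, this will
imply that the coefficient $-\lambda\cdot\Delta$ of $\Phi_2$ is not in
$\cU_\Gamma$.

This argument starts from a singular Fourier coefficient, so one might hope to
save the conjecture by passing to cuspidal parts. The next result rules this out
for every $E$. Let $\cU_\Gamma^+$ be spanned by $\cU_\Gamma$ and the products of
$\lambda$ with all special divisors. It contains all singular coefficients of
every $\Phi_2(\ph)$.

\begin{mainthm}\label{II}
Let $p\ge5$ be a prime with $p\nmid D$ and $p^2>4\ell D$, and let
$\Gamma=\Gamma(p^2)$. There is a linear combination $S$ of compact special
surfaces in $X_\Gamma$ such that $S\cdot\cU^+_\Gamma=0$, while
\[
\sum_T\big(S\cdot Z(T,\ph)\big)\,q^T
\]
is a nonzero cusp form for some coset $\ph$ in $(L/p^2L)^2$. Moreover, the
classes $Z(T,\ph)$ span a subspace of dimension at least $p^9-12p^8$ in
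$H^4(X_\Gamma,\C)/\cU_\Gamma^+$.
\end{mainthm}

The Saito--Kurokawa lift does appear when $\Phi_2$ is intersected with a unitary
cycle. Let $\chi$ be the quadratic character of $E$. Call a positive definite $T$
\emph{admissible} if $\det T\notin D\,\Q^{\times2}$. The excluded square class is
the one where the intersection can be improper.

\begin{mainthm}\label{III}
Let $\Gamma$ be neat, and let $w\in W$ have nonzero length. For admissible $T$,
the cycle $Z(T,\ph)$ meets $Y(w)$ transversally in finitely many points. Let
$I(T,\ph)$ be their weighted number.
\begin{enumerate}
\item[(i)] Let $g\in\SL_2(\A_f)$ be such that ${}^tgTg$ is rational and positive
definite, and put $\ph^g(x)=\ph(xg)$. Then $I({}^tgTg,\ph)=I(T,\ph^g)$.
\item[(ii)] Let $\ph$ be the characteristic function of $\Lambda^2$, for a
$\Gamma$-stable lattice $\Lambda\subset V$. There is a finite set of primes
$\Sigma$, independent of $T$, such that
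\[
I(T,\ph)=\sum_{d}\chi(d)\,d^{2}\,c\Big(\frac{\det T}{d^2}\Big).
\]
Here $d$ runs over the positive integers prime to $\Sigma$ for which $T/d$ is
integral outside $\Sigma$. The function $c$, given in \eqref{cn}, depends on $T$
only through its $\GL_2(\Z_p)$-classes at the primes $p\in\Sigma$.
\end{enumerate}
\end{mainthm}

Part (i) is the adelic form of the statement that a Fourier coefficient depends
only on the genus of $T$. This is the characteristic property of Saito--Kurokawa
lifts, cf.\ \cite{PS}, \cite{PSS}, \cite{Ma}. Away from $\Sigma$, part (ii) is
the formula for a Maass lift of weight $3$ and character $\chi$, cf.\ \cite{Ib}.

All three proofs use the fact that the stabilizer $G_w\simeq\SU(2,1)$ is very
large. It acts transitively on each quadric $Q(x)=m\ne0$ in $V$. Siegel's formula,
in the geometric form of \cite[\S4]{Ku2}, expresses the degree of a special
divisor on $X_\Gamma$ as an adelic integral over this quadric. The degree of its
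restriction to $Y(w)$ is given by the same integral. Thus unitary cycles see only
the volume of a special divisor, while orthogonal cycles can tell whether two
divisors meet. This gives Theorem~\ref{I}. The same unfolding for pairs of
vectors gives Theorem~\ref{III}. It is a geometric counterpart of Krieg's theorem
\cite{Kr} that Hermitian Eisenstein series of degree $2$ lie in the Maass space.
For Theorem~\ref{II}, we find characters of $\Gamma(p)/\Gamma(p^2)$ which are
nontrivial on the stabilizer of every single vector, but trivial on the
stabilizer of a suitable pair. The use of such characters to measure the size of
a representation is familiar from \cite{MW}. Separating cycles by congruence
conditions is the method of Millson and Raghunathan \cite{MR}.

Section 1 describes both families of cycles in terms of $V$. Section 2 contains
the degree computation. Sections 3, 4 and 5 prove the three theorems in turn, and
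section 6 says what is left open.

\medskip
\noindent\textbf{Contents}

\noindent \S1. Two families of special cycles\\
\S2. Degrees as orbital integrals\\
\S3. Disjoint divisors\\
\S4. Cuspidal counterexamples\\
\S5. Maass relations\\
\S6. Remarks

\section{Two families of special cycles}

Fix $\delta=\sqrt{-D}\in\C$. For a Hermitian space $(W,h)$ of signature $(2,2)$,
the group $\SU(W)$ is the spin group of a rational quadratic form exactly when
$\det W$ is a norm \cite[\S15]{KMRT}. So nothing is lost by taking $W=E^4$ with
$h=\mathrm{diag}(1,1,-1,-1)$ in the basis $e_1,\dots,e_4$.

The space $\wedge^2W$ carries the Hermitian form $h_2$ induced by $h$, and the
symmetric $E$-bilinear form $b$ defined by
$x\wedge y=b(x,y)\,e_1\wedge\dots\wedge e_4$. Define a conjugate linear map $*$
by $b(x,*y)=h_2(x,y)$. With $e_{ij}=e_i\wedge e_j$, it is the involution with
\[
*e_{12}=e_{34},\qquad *e_{13}=e_{24},\qquad *e_{14}=-e_{23}.
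\]
Let $V$ be its fixed space, with $(x,y)=-b(x,y)$ and $Q(x)=\frac12(x,x)$. Then
$V\otimes E=\wedge^2W$, and $G=\SU(W)$ is identified with $\Spin(V)$. The form
$Q$ is $(-\Nm)\oplus\Nm\oplus\Nm$. Hence $V$ contains a lattice $L$ as in
\eqref{lattice}, with $Q(se+tf)=Q(se'+tf')=st$.

Let $\DD$ be the space of negative complex planes $P\subset W\otimes_E\C$. The
map $P\mapsto z=\wedge^2P$ identifies $\DD$ with a component of the space of
lines in $V\otimes\C$ with $(z,z)=0$ and $(z,\bar z)<0$. The planes $P$ form the
bundle $\cP$, and the lines $z$ form the line bundle $\cL=\det\cP$ of modular
forms of weight one. Thus $\lambda=c_1(\cL)$.

If the entries of $x\in V^r$ span a positive definite subspace, put
$\DD_x=\{z\in\DD\mid z\perp x\}$. Its codimension is the dimension of the span,
and its normal bundle is a sum of copies of $\cL^\vee$. For $w\in W$, put
\[
\DD_w=\{P\mid P\perp w\}\ \text{ if }h(w,w)>0,\qquad
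\DD_w=\{P\mid w\in P\}\ \text{ if }h(w,w)<0.
\]
We write $G_x$ and $G_w$ for the stabilizers. From now on, $w$ always has nonzero
length.

\begin{lem}\label{Vw}
The vector $w$ determines an $E$-vector space structure on $V$, and a Hermitian
form $\langle\ ,\ \rangle$ of signature $(2,1)$ with $\langle x,x\rangle=Q(x)$.
Call the resulting space $V_w$. Then $G_w\simeq\SU(V_w)$, and $\DD_w$ is the ball
of negative lines in $V_w\otimes\R$. For $x\in V$, the condition $(z,x)=0$ on
$\DD_w$ is orthogonality to $x$ for $\langle\ ,\ \rangle$.
\end{lem}

\begin{proof}
Complete $w$ to an orthogonal basis of $W$. One sees that
$\wedge^2W=\wedge^2(w^\perp)\oplus(w\wedge W)$, that both summands are totally
isotropic for $b$, and that $*$ exchanges them. Let $M$ be the first summand if
$h(w,w)>0$, and the second otherwise. In either case $-h_2$ has signature $(2,1)$
on $M$, and $G_w=\SU(w^\perp)$ maps isomorphically to $\SU(M)$. Also $\DD_w$ is
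the set of lines in $M\otimes_E\C$ which are negative for $-h_2$.

Each $x\in V$ is uniquely of the form $n+*n$ with $n\in M$. Then
$Q(x)=-h_2(n,n)$, and $(z,x)=-h_2(z,n)$ for $z\in M\otimes_E\C$. Now transport
the structure of $(M,-h_2)$ to $V$.
\end{proof}

We will use strong approximation \cite[Theorem 7.12]{PR}: if a simply connected
semisimple group over $\Q$ has no $\Q$-simple factor which is compact over $\R$,
then its rational points are dense in its $\A_f$-points. For $x\in V$ with
$Q(x)>0$, this applies to $G$, $G_x$, $G_w$ and $G_x\cap G_w$. Their real points
are $\SU(2,2)$, $\Spin(3,2)$, $\SU(2,1)$ and $\SU(1,1)$.

Let $K\subset G(\A_f)$ be compact open, and suppose first that
$\Gamma=G(\Q)\cap K$ is neat. Let $Z(x)$ and $Y(w)$ be the pushforwards to
$X_\Gamma$ of $\Gamma_x\back\DD_x$ and $\Gamma_w\back\DD_w$. For $x\in V^r$, put
$Q(x)=\frac12((x_i,x_j))$. For a $K$-invariant Schwartz function $\ph$ on
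$V(\A_f)^r$, define, as in \cite{Ku1},
\begin{equation}\label{ZT}
Z(T,\ph)=(-\lambda)^{r-\rk T}\sum_{x}\ph(x)\,Z(x).
\end{equation}
The sum is over the $\Gamma$-orbits of $x\in V^r$ with $Q(x)=T$ whose entries
span a positive definite subspace. Similarly, for $m>0$, the class $Y(m,\ph')$ is
the sum of $\ph'(w)Y(w)$ over the orbits with $h(w,w)=m$, and
$Y(0,\ph')=\ph'(0)\,c_2(\cP^\vee)$. We identify a coset of a lattice with the
characteristic function of its adelic closure.

These classes are compatible with pullback. For arbitrary $\Gamma$ we may
therefore define them at a neat normal level, where they are $\Gamma$-invariant.
In the definitions of $\cU_\Gamma$ and $\cU^+_\Gamma$, the symbols $Y(w)$ and
$Z(x)$ then stand for the classes of the images of $\DD_w$ and $\DD_x$. Pullback
to a subgroup $\Gamma'$ carries $\cU_\Gamma$ into $\cU_{\Gamma'}$.

We need the theorem of \cite{KM} in the following form. For a compact $4$-cycle
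$S$ in $X_\Gamma$, the series $S\cdot\Phi_2(\ph)$ is a holomorphic Siegel modular
form of weight $3$ for a congruence subgroup. Its translate by any element of
$\Sp_4(\Z)$ is $S\cdot\Phi_2(\tilde\ph)$, for another $K$-invariant function
$\tilde\ph$.

\section{Degrees as orbital integrals}

In this section $\Gamma$ is neat. We begin with the unfolding argument behind
Siegel's formula, cf.\ \cite[\S4]{Ku2}. Strong approximation makes it very short.

Let $G'$ be $G$ or $G_w$, and put $K'=K\cap G'(\A_f)$ and $\Gamma'=\Gamma\cap G'$.
Let $\Omega$ be a homogeneous space for $G'$ with a rational point. Assume that
$G'(\Q)$ is transitive on $\Omega(\Q)$, and that $G'(\A_f)$ is transitive on
$\Omega(\A_f)$. Assume also that the stabilizers $G'_y$ of rational points are
trivial, or are semisimple and satisfy strong approximation. Choose Haar measures
on the groups $G'_y(\R)$ which correspond under conjugation by $G'(\Q)$. Let
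$v(y)$ be the covolume of $\Gamma\cap G'_y$. For trivial stabilizers, take
$v(y)=1$.

\begin{lem}\label{unfold}
The map $\Gamma'\back\Omega(\Q)\to K'\back\Omega(\A_f)$ is bijective. There is a
$G'(\A_f)$-invariant measure $\nu$ on $\Omega(\A_f)$ such that
\[
\sum_{y\in\Gamma'\back\Omega(\Q)}\ph(y)\,v(y)=\int_{\Omega(\A_f)}\ph\,d\nu
\]
for all compactly supported $K'$-invariant $\ph$. If the stabilizers are trivial,
$\nu$ comes from the Haar measure on $G'(\A_f)$ with $\vol(K')=1$.
\end{lem}

\begin{proof}
Surjectivity follows from $G'(\A_f)=K'G'(\Q)$. Suppose that $ky=\gamma y$, with
$y$ rational, $k\in K'$ and $\gamma\in G'(\Q)$. By strong approximation in
$G'_y$, we can write $k^{-1}\gamma=k_1\gamma_1$ with $k_1\in K'\cap G'_y(\A_f)$
and $\gamma_1\in G'_y(\Q)$. Then $\gamma\gamma_1^{-1}=kk_1$ lies in $\Gamma'$ and
sends $y$ to $\gamma y$. This proves injectivity.

Fix a rational point $y_0$. For $y=\gamma y_0$, put
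$C_y=G'_{y_0}(\A_f)\cap\gamma^{-1}K'\gamma$. Then $v(y)$ is the covolume of
$G'_{y_0}(\Q)\cap C_y$. By strong approximation, intersecting with $G'_{y_0}(\Q)$
preserves indices of compact open subgroups. Hence $v(y)\vol(C_y)$ is independent
of $y$. On the other hand, the quotient measure of the orbit $K'y$ is
$\vol(K')/\vol(C_y)$. So a fixed multiple $\nu$ of the quotient measure satisfies
$\nu(K'y)=v(y)$ for all $y$.
\end{proof}

Now let $m>0$ be a rational number which is \emph{not} a norm from $E$, and let
$x\in V$ have $Q(x)=m$. By Witt's theorem, $x^\perp$ is the sum of a hyperbolic
plane and the anisotropic form $\langle-m\rangle\oplus\Nm$. It therefore contains
no totally isotropic plane. So the Baily--Borel compactification of the threefold
$\Gamma_x\back\DD_x$ adds only finitely many points. Some power $\cL^k$ is very
ample on this compactification, and a general hyperplane section misses the
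boundary. Let $S_x$ be $\frac1k$ times such a section, viewed as a compact cycle
in $X_\Gamma$. By \cite{Mu},
\[
S_x\cdot\lambda^2=\int_{\Gamma_x\back\DD_x}\lambda^3=:\vol(x)>0,
\]
where the integral is taken with the invariant Chern form.

\begin{prop}\label{match}
For $\alpha\in\cU_\Gamma$, the ratio $(S_x\cdot\alpha)/\vol(x)$ is the same for
all $x\in V$ with $Q(x)=m$.
\end{prop}

\begin{proof}
For $\alpha=\lambda^2$ the ratio is $1$. Next, $(u,u')\mapsto b(u\wedge u',x)$ is
a symplectic form on $W$, and the planes $P\in\DD_x$ are Lagrangian for it. So
on $\Gamma_x\back\DD_x$ the flat bundle defined by $W$ is an extension of
$\cP^\vee$ by $\cP$. Hence $2c_2(\cP)=\lambda^2$ there, and the ratio for
$c_2(\cP)$ is $\frac12$.

Let $\alpha=Y(w)$. By Lemma~\ref{Vw}, for every $y$ with $Q(y)=m$ the divisor
$\DD_y$ meets $\DD_w$ transversally in a disc. Thus the fiber product of
$\Gamma_x\back\DD_x$ and $\Gamma_w\back\DD_w$ over $X_\Gamma$ is the disjoint
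union of the curves
\[
C(y)=(\Gamma_y\cap\Gamma_w)\back(\DD_y\cap\DD_w),\qquad y\in\Gamma_w\back\Gamma x.
\]
These curves are compact, since an isotropic $E$-line in $V_w$ orthogonal to $y$
would be a totally isotropic plane in $y^\perp$. Therefore
\begin{equation}\label{SY}
S_x\cdot Y(w)=\sum_{y\in\Gamma_w\back\Gamma x}\deg\big(\cL|_{C(y)}\big).
\end{equation}

Let $\Omega$ be the quadric $Q=m$ in $V$. Witt's theorem for Hermitian forms
shows that $G_w=\SU(V_w)$ is transitive on the points of $\Omega$ over $\Q$, over
each $\Q_p$, and over $\Z_p$ for almost all $p$. So Lemma~\ref{unfold} applies to
$\Omega$ for both $G'=G$ and $G'=G_w$. Normalize the real Haar measures so that
$v(y)=\vol(y)$ in the first case and $v(y)=\deg(\cL|_{C(y)})$ in the second. Call
the resulting measures $\nu$ and $\nu_w$.

The first case gives $Kx\cap\Omega(\Q)=\Gamma x$ and $\vol(x)=\nu(Kx)$. The second
case and \eqref{SY} then give $S_x\cdot Y(w)=\nu_w(Kx)$. Both measures are
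invariant under the transitive group $G_w(\A_f)$, so they are proportional.
\end{proof}

\section{Disjoint divisors}

\begin{prop}\label{disjoint}
Let $\Gamma=G(\Q)\cap K$ be any congruence subgroup. Let $n>0$ be a norm from
$E$, and let $\ph_1\ge0$ be a $K$-invariant Schwartz function on $V(\A_f)$. Put
\[
\Xi=\{y\in V\mid Q(y)=n,\ \ph_1(y)\ne0\},
\]
and assume that $\Xi$ is not empty. Suppose that there is an $x\in V$ such that
$Q(x)$ is positive and not a norm, and
\begin{equation}\label{far}
(x,y)^2\ge4\,Q(x)\,Q(y)\qquad\text{for all }y\in\Xi.
\end{equation}
Let $\ph=\ph_1\otimes\ph_2$, where $\ph_2$ is $K$-invariant and $\ph_2(0)=1$.
Then $Z(T,\ph)\notin\cU_\Gamma$ for $T=\mathrm{diag}(n,0)$, and also for some
positive definite $T$.
\end{prop}

\begin{proof}
After pulling back, we may assume that $\Gamma$ is neat. Let $\Delta$ be the
effective divisor $Z(n,\ph_1)$. By \eqref{ZT},
$Z(\mathrm{diag}(n,0),\ph)=-\lambda\cdot\Delta$.

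Since $Q(x)/n$ is not a square, no vector of length $Q(x)$ is proportional to an
element of $\Xi$. By \eqref{far}, the plane spanned by $x$ and $y\in\Xi$ is not
positive definite, so $\DD_x\cap\DD_y=\emptyset$. Hence
$S_x\cdot(\lambda\cdot\Delta)=0$.

Fix $y_0\in\Xi$. The space $y_0^\perp$ is indefinite of dimension $5$, so it
contains a vector $x'$ with $Q(x')=Q(x)$. Then $\DD_{x'}$ meets $\DD_{y_0}$, and
it is not equal to $\DD_y$ for any $y\in\Xi$. So $\Delta$ pulls back to a nonzero
effective divisor on $\Gamma_{x'}\back\DD_{x'}$. A general hyperplane section
meets this divisor in a nonempty complete curve, on which $\cL$ is ample. Hence
$S_{x'}\cdot(\lambda\cdot\Delta)>0$.

By Proposition~\ref{match}, the compact cycle
\[
S=\vol(x')^{-1}S_{x'}-\vol(x)^{-1}S_x
\]
annihilates $\cU_\Gamma$. It does not annihilate $\lambda\cdot\Delta$, which
proves the first assertion. In particular $S\cdot\Phi_2(\ph)$ is a nonzero Siegel
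modular form of genus $2$ and weight $3$. A nonzero form of genus $2$ whose
positive definite coefficients all vanish has weight less than $1$, see
\cite{Fr}. So $S\cdot Z(T,\ph)\ne0$ for some $T>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
We apply Proposition~\ref{disjoint} with $\ph_2$ the characteristic function of
$L$. In each case $\ph$ will be a sum of cosets in $(L^\sharp/NL)^2$, and one of
these cosets then has the required property.

For (i) and (ii), let $\mu=\delta^{-1}\in O_E^\sharp\subset L^\sharp$. Take
$n=Q(\mu)=1/D$, which is a norm, and let $\ph_1$ be the coset $\mu+L$. Suppose
that $a$ and $j$ are positive integers such that
\begin{equation}\label{aj}
a\le \tfrac D4+1,\qquad\text{and}\qquad m:=a^2-jD\ \text{ is positive and not a norm.}
\end{equation}
Put $x=a\mu+e-jf$. Then $Q(x)=m/D$ is not a norm. For $y\in\mu+L$, the integer
$D\,(x,y)$ is congruent to $2a$ modulo $D$. Its absolute value is therefore at
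least $\min(2a,D-2a)$. Now
\[
(2a)^2\ge4m,\qquad (D-2a)^2=4a^2-4D\big(a-\tfrac D4\big)\ge4a^2-4D\ge4m.
\]
For $y\in\Xi$ we get $(x,y)^2\ge4m/D^2=4Q(x)Q(y)$, which is \eqref{far}.

It remains to find $a$ and $j$. In case (i), take $a=(D+1)/4$, which is odd, and
$j=1$. Then $m>0$ because $D\ge19$. Also $m\equiv6\pmod 8$ and $2$ is inert, so
$m$ is not a norm. In case (ii), take $a=\lfloor D/4\rfloor$. Then
$a^2>D(D-6)/16\ge2\ell D$, so $a^2-jD>0$ for $1\le j\le2\ell$. Two of these
numbers are divisible by $\ell$, and they differ by $\ell D$. One of them is
therefore divisible by $\ell$ exactly once, and it is not a norm.

In case (iii), take $n=1$, let $\ph_1$ be the coset $e+f+NL$, and put
$x=e+\ell f$. Then $Q(x)=\ell$ is not a norm. For $y\in\Xi$ we have
$(x,y)\equiv\ell+1\pmod N$. Since $N\ge2\ell+2$, this gives
$(x,y)^2\ge(\ell+1)^2>4\ell$, and \eqref{far} holds.

Finally, $\chi$ does not take the value $-1$ on the positive integers below
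$\ell$. Hence
\[
\sum_{0<k<\ell}\chi(k)\ge(\ell-1)\,\frac{\phi(D)}D-2^{\omega(D)},
\]
where $\phi$ is Euler's function and $\omega(D)$ is the number of primes dividing
$D$. The P\'olya--Vinogradov inequality now gives $\ell\ll_\epsilon D^{1/2+\epsilon}$.
So (ii) holds for all but finitely many $E$. For each remaining field, (iii) holds
for all but finitely many $N$.
\end{proof}

\section{Cuspidal counterexamples}

Let $p$ be as in Theorem~\ref{II}. Then $L_p$ is self-dual. Put
$\fg=\mathfrak{so}(L_p)$, $\bar\fg=\fg/p\fg$ and $\bar L=L/pL$. For $u,v\in L_p$,
let $u\wedge v\in\fg$ be the map $y\mapsto(v,y)u-(u,y)v$. Then
\begin{equation}\label{trace}
\tr\big(B\circ(u\wedge v)\big)=2\,(Bu,v),\qquad B\in\fg,
\end{equation}
so the trace form on $\bar\fg$ is nondegenerate.

An element $\gamma\in\Gamma(p)$ acts on $L/p^2L$ as $1+pB_\gamma$, with
$B_\gamma\in\bar\fg$. For $B\in\fg$, the element $\exp(pB)\in G(\Q_p)$ acts as
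$1+pB$. By strong approximation, $\gamma\mapsto B_\gamma$ is therefore an
isomorphism $\Gamma(p)/\Gamma(p^2)\simeq\bar\fg$. The image of $\Gamma(p)$ in
$\SO(V)$ is torsion free. Thus $X_{\Gamma(p^2)}\to X_{\Gamma(p)}$ is a Galois
covering of manifolds with group $\bar\fg$. The characters of this group are
\[
\psi_A(B)=\exp\big(2\pi i\tr(AB)/p\big),\qquad A\in\bar\fg .
\]

Let $R$ be the ring of integers of the unramified quadratic extension of $\Q_p$.
Then $L\otimes R\simeq\wedge^2R^4$ and $\fg\otimes R\simeq\mathfrak{sl}_4(R)$, and
the trace form on $\wedge^2R^4$ is twice the trace form on $R^4$. We call $A$
\emph{regular} if, as a $4\times4$ matrix, it has distinct eigenvalues.

\begin{lem}\label{regular}
Let $A$ be regular. Let $v$ be a vector of positive length in $V$, or a vector of
nonzero length in $W$. Then $\psi_A$ is nontrivial on $\Gamma(p)\cap G_v$.
\end{lem}

\begin{proof}
It suffices to find $B\in\fg$ with $Bv=0$ and $\tr(AB)\ne0$. Indeed, then
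$\exp(pB)\in G_v(\Q_p)$, and strong approximation in $G_v$ gives an element
$\gamma\in\Gamma(p)\cap G_v$ with $B_\gamma\equiv B$. Suppose that there is no
such $B$.

First let $v\in V$. Take $B=u\wedge u'$ with $u,u'\in L_p\cap v^\perp$. By
\eqref{trace}, $A$ maps a hyperplane of $\bar L$ into the line orthogonal to it.
So $A$ has rank at most $2$ on $\bar L$. But if $a_1,\dots,a_4$ are the
eigenvalues of the $4\times4$ matrix, the eigenvalues on $\bar L$ are
$\pm(a_1+a_j)$ for $j=2,3,4$. At most one of these three pairs vanishes. This is
a contradiction.

Next let $v\in W$. The annihilator of $v$ in $\fg$ commutes with extension of
scalars to $R$. Over $R[1/p]$, the $\Q$-vector space $W$ becomes the sum of the
standard representation and its dual, and $v=(v_1,v_2)$ with both components
nonzero. Let $M_1\subset(R^4)^\vee$ and $M_2\subset R^4$ be the annihilators of
$v_1$ and $v_2$. They are direct summands of rank $3$. The annihilator of $v$ in
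$\mathfrak{sl}_4(R)$ is the kernel of the trace on $M_2\otimes M_1$, and the
trace maps $M_2\otimes M_1$ onto $R$. So, modulo $p$, the linear form
$B\mapsto\tr_{R^4}(AB)$ on $M_2\otimes M_1$ is a multiple $c\cdot\tr$ of the
trace. This means that $A-c$ maps the hyperplane $M_2/pM_2$ into a line. Then $c$
is an eigenvalue of multiplicity at least $2$, again a contradiction.
\end{proof}

We now choose the pair
\[
x=(x_1,x_2)=(e+\ell f,\ e'+\ell Df'),\qquad T=Q(x)=\mathrm{diag}(\ell,\ell D).
\]
Its orthogonal complement is $\Nm\oplus(-\ell\Nm)$, which is anisotropic. So the
image $Z$ of $\DD_x$ in $X_{\Gamma(p^2)}$ is compact.

\begin{lem}\label{embedded}
Let $x',x''\in x+pL^2$ satisfy $Q(x')=Q(x'')=T$. If $\DD_{x'}$ meets $\DD_{x''}$,
then $x'=x''$.
\end{lem}

\begin{proof}
If $z$ lies in both, all four vectors lie in the positive definite space of real
vectors orthogonal to $z$. Hence $0\le Q(x'_i-x''_i)\le4\ell D<p^2$. But
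$x_i'-x_i''\in pL$, so $Q(x_i'-x_i'')\in p^2\Z$. Thus $x_i'=x_i''$.
\end{proof}

In particular, $Z$ is a smooth embedded surface. Its normal bundle is
$\cL^\vee\oplus\cL^\vee$, so
\begin{equation}\label{self}
Z\cdot Z=\int_Z\lambda^2>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{II}]
Put $\Gamma=\Gamma(p^2)$, and let
$\mathfrak a=x_1\wedge\bar L+x_2\wedge\bar L\subset\bar\fg$. This subspace has
dimension $9$. It contains $x_1\wedge f+2\,x_2\wedge f'=e\wedge f+2\,e'\wedge f'$.
The eigenvalues of this element are $\pm1,\pm2,0,0$ on $\bar L$, and so they are
$\pm\frac32,\pm\frac12$ in the four dimensional representation. It is regular
because $p\ge5$. Thus the discriminant of the characteristic polynomial is a
nonzero polynomial of degree $12$ on $\mathfrak a$. It has at most $12p^8$ zeros.
So $\mathfrak a$ contains at least $\max(1,p^9-12p^8)$ regular elements.

For each regular $A\in\mathfrak a$, put
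\[
S_A=\sum_{\gamma\in\Gamma(p)/\Gamma}\psi_A(\gamma)^{-1}\,\gamma Z,
\qquad\text{so that}\qquad \gamma S_A=\psi_A(\gamma)\,S_A.
\]
If a class $\alpha\in H^4(X_\Gamma,\C)$ is fixed by some $\gamma$ with
$\psi_A(\gamma)\neq1$, then $S_A\cdot\alpha=0$. Now $\lambda^2$ and $c_2(\cP)$
are fixed by all of $\Gamma(p)$. The class $Y(w)$ is fixed by
$\Gamma(p)\cap G_w$, and for $v\in V$ the class $\lambda\cdot Z(v)$ is fixed by
$\Gamma(p)\cap G_v$. By Lemma~\ref{regular}, $S_A\cdot\cU_\Gamma^+=0$.

Let $\ph$ be the coset $x+p^2L^2$. The cycle $Z(T,\ph)$ is a combination, with
positive coefficients, of the images of the $\DD_{x'}$ with $x'\equiv x\pmod{p^2}$
and $Q(x')=T$. One of these images is $Z$. Suppose that one of them meets
$\gamma Z$. By Lemma~\ref{embedded}, we can choose the representative $\gamma$ so
that $\gamma x=x'$. The two surfaces are then equal. Moreover
$B_\gamma x_1=B_\gamma x_2=0$ in $\bar L$, so $\psi_A(\gamma)=1$ by \eqref{trace}.
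By \eqref{self}, every nonzero term of $S_A\cdot Z(T,\ph)$ is therefore positive,
and
\[
S_A\cdot Z(T,\ph)>0.
\]

Thus $S_A\cdot\Phi_2(\ph)\ne0$. For every $K$-invariant $\tilde\ph$, the singular
coefficients of $S_A\cdot\Phi_2(\tilde\ph)$ vanish. So all translates of
$S_A\cdot\Phi_2(\ph)$ under $\Sp_4(\Z)$ have vanishing singular coefficients, and
it is a cusp form.

Finally, the span of all the classes $Z(T,\ph)$ is stable under $\Gamma(p)$. On
this span the $S_A$ define nonzero linear forms which transform by distinct
characters. They are therefore linearly independent there. Since they vanish on
$\cU^+_\Gamma$, the bound on the dimension follows.
\end{proof}

\section{Maass relations}

Let $\Gamma$ be neat, fix $w$, and let $T$ be admissible. For $x\in V^2$, let
$H(x)=(\langle x_i,x_j\rangle)$ be its Gram matrix in the Hermitian space $V_w$.
If $Q(x)=T$, then
\begin{equation}
H(x)=T+y\,\delta J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
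\end{equation}
for some $y\in\Q$. Since $T$ is admissible, $\det H(x)=\det T-Dy^2\ne0$. By
Lemma~\ref{Vw}, $\DD_x\cap\DD_w$ is cut out of the ball by two independent linear
equations. It is a single transversal point if $H(x)>0$, and it is empty
otherwise. So the degree of the pullback of $Z(T,\ph)$ to $\Gamma_w\back\DD_w$ is
\[
I(T,\ph)=\sum_{\substack{x\in\Gamma_w\back V^2\\ Q(x)=T,\ H(x)>0}}\ph(x).
\]

For a positive definite Hermitian matrix $H$, let $\Omega_H$ be the variety of
pairs with $H(x)=H$. Hermitian spaces over $E$ are classified by signature and
determinant, so $\Omega_H$ has a rational point $x_H$. An isometry between
nondegenerate planes in $V_w$ extends uniquely to an element of $\SU(V_w)$. Hence
$s\mapsto sx_H$ is an isomorphism $G_w\simeq\Omega_H$. Lemma~\ref{unfold} gives
\begin{equation}\label{orbital}
I(T,\ph)=\sum_{\substack{y\in\Q\\ Dy^2<\det T}}O(T+y\delta J,\ph),
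\qquad O(H,\ph)=\int_{G_w(\A_f)}\ph(sx_H)\,ds,
\end{equation}
where $K\cap G_w(\A_f)$ has volume $1$. The sum is finite, since the support of
$\ph$ bounds the denominator of $y$. Since $G_w(\A_f)$ is unimodular, we may
replace $x_H$ by any point of $\Omega_H(\A_f)$.

\begin{proof}[Proof of Theorem \ref{III} \rm(i)]
Put $T'={}^tgTg$, $H=T+y\delta J$ and $H'=T'+y\delta J$. Since ${}^tgJg=J$, we have
$x_Hg\in\Omega_{H'}(\A_f)$. Thus $O(H,\ph^g)=O(H',\ph)$. Since $\det T'=\det T$,
the sums \eqref{orbital} for $T$ and $T'$ run over the same $y$.
\end{proof}

Now let $\ph$ be the characteristic function of $\Lambda^2$. Let $\Sigma$ consist
of the primes dividing $2D$ and the primes at which $\Lambda_p$ is not a self-dual
Hermitian lattice in $V_w$. For $p\notin\Sigma$, give the stabilizer of
$\Lambda_p$ in $G_w(\Q_p)$ volume $1$. Then
\begin{equation}\label{euler}
O(H,\ph)=\beta(H)\prod_{p\notin\Sigma}O_p(H),
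\end{equation}
where $\beta(H)$ is the integral over the primes in $\Sigma$. It is defined for any
family of nondegenerate local matrices $(H_p)_{p\in\Sigma}$. It is unchanged by
$H\mapsto{}^tgHg$ for $g\in\prod_{p\in\Sigma}\GL_2(\Z_p)$.

\begin{lem}\label{local}
Let $p\notin\Sigma$. Then $O_p(H)=0$ unless $H$ is $p$-integral. In that case, let
$p^a$ be the exact power of $p$ dividing $H$, and let $b=\ord_p\det H$. Then
\[
O_p(H)=\sum_{i=0}^a\chi(p)^i\,p^{2i}\,\big(1+p+\dots+p^{b-2i}\big).
\]
\end{lem}

\begin{proof}
The first assertion is clear. Suppose that $p$ splits. Then
$G_w(\Q_p)=\SL_3(\Q_p)$, and $x_H$ consists of two vectors $u_1,u_2\in\Q_p^3$ and
two linear forms $\xi_1,\xi_2$, with $H=(\xi_j(u_i))$. The integral counts the
lattices $M\subset\Q_p^3$ of volume $1$ which contain the $u_i$ and on which the
$\xi_j$ are integral.

Write $\Q_p^3=F\oplus F'$, where $F$ is the span of the $u_i$ and the line $F'$ is
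the common kernel of the $\xi_j$. Let $M_0=\Z_pu_1+\Z_pu_2$, and let
$M_1\subset F$ be the lattice on which the $\xi_j$ are integral. Put $M'=M\cap F$,
and let $M''$ be the projection of $M$ to $F$. The conditions on $M$ say that
$M_0\subset M'\subset M''\subset M_1$. The volume of $M$ determines $M\cap F'$.
Then $M$ is determined by the gluing of $F$ and $F'$, which amounts to a generator
of the cyclic group $M''/M'$. For fixed $M'$, the choices of $M''$ with a generator
correspond to the elements of $M_1/M'$. Hence
\[
O_p(H)=\sum_{M_0\subset M'\subset M_1}[M_1:M'].
\]
The group $M_1/M_0\simeq\Z/p^a\times\Z/p^{b-a}$ has
$\sum_{0\le i\le\min(a,k,b-k)}p^i$ subgroups of index $p^k$. So
$O_p(H)=\sum_{i=0}^ap^i\sum_{k=i}^{b-i}p^k$, as claimed.

Suppose that $p$ is inert. The representation density
\[
\alpha_p(H)=\lim_{k\to\infty}p^{-8k}\,
\#\{x\in(\Lambda/p^k\Lambda)^2\mid H(x)\equiv H\bmod p^k\}
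\]
is the volume of $\Omega_H(\Q_p)\cap\Lambda_p^2$ for the form $dx/dH$. By Nagaoka's
formula \cite{Na}, see also \cite{KR},
\[
\alpha_p(H)=(1-p^{-2})(1+p^{-3})\sum_{i=0}^a(-1)^i\sum_{k=0}^{b-2i}p^{-k}.
\]
The ratio of $dx/dH$ to a fixed invariant form on $G_w\simeq\Omega_H$ is a regular
function of $H$ without zeros on the set $\det H\ne0$. It is therefore a constant
times a power of $\det H$. Scaling $x$ by $t$ multiplies both $dx/dH$ and $\det H$
by $t^4$, so the exponent is $1$. Thus $\alpha_p(H)$ is a constant times
$p^{-b}O_p(H)$. Finally $O_p(1_2)=1$, since the stabilizer of $\Lambda_p$ is
transitive on orthonormal pairs in $\Lambda_p$. So
$O_p(H)=p^b\alpha_p(H)/\alpha_p(1_2)$, which is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III} \rm(ii)]
Let $\Z_\Sigma$ be the ring of rational numbers which are integral outside
$\Sigma$. For positive $n\in\Z_\Sigma$, let $\sigma(n)$ be the sum of the divisors
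of the prime-to-$\Sigma$ part of $n$. By \eqref{orbital}, \eqref{euler} and
Lemma~\ref{local},
\[
I(T,\ph)=\sum_{Dy^2<\det T}\beta(T+y\delta J)
\sum_{d}\chi(d)\,d^2\,\sigma\Big(\frac{\det T-Dy^2}{d^2}\Big),
\]
where $d$ is prime to $\Sigma$ and both $T/d$ and $y/d$ have entries in $\Z_\Sigma$.

Exchange the sums and replace $y$ by $dy$. The matrix $g=\mathrm{diag}(1,d^{-1})$
lies in $\GL_2(\Z_p)$ for $p\in\Sigma$, so
$\beta(T+dy\,\delta J)=\beta({}^tgTg+y\,\delta J)$. We obtain the formula of the
theorem, with
\begin{equation}\label{cn}
c(n)=\sum_{\substack{y\in\Z_\Sigma\\ Dy^2<n}}\beta(T'+y\,\delta J)\,\sigma(n-Dy^2).
\end{equation}
Here $T'=(T'_p)_{p\in\Sigma}$ is any family with $\det T'_p=n$ and with $T'_p$
equivalent to $T$ under $\GL_2(\Z_p)$.

Two choices of $T'_p$ differ by a matrix of determinant $\pm1$. Every binary
lattice over $\Z_p$ has an automorphism of determinant $-1$, so they differ by an
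element of $\SL_2(\Z_p)$. Such an element fixes $J$. Hence $c$ depends only on the
local classes of $T$ at $\Sigma$.
\end{proof}

\section{Remarks}

Apart from the local factor $\beta$, the sum \eqref{cn} has the shape of a Fourier
coefficient of $E_2(\tau)\,\theta(D\tau)$. This product has weight $\frac52$, which
is the weight that corresponds to Saito--Kurokawa lifts of weight $3$ and to
elliptic forms of weight $4$. So the coincidence of weights observed in \cite{GT}
is reflected in the way the two families of cycles meet.

Theorem~\ref{III} concerns intersection numbers only. It does not give a linear
relation between the classes $Y(w)$ and $Z(x)$, and Theorem~\ref{II} shows that
such relations cannot account for all of $\Phi_2$. One may still ask, for an
eigenform of weight $4$, how its eigenspace in the span of the unitary cycles
compares with the eigenspace of its Saito--Kurokawa lift in the span of the
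orthogonal cycles. We do not decide this, either in cohomology or in the Chow
group.

\end{document}
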